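\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pa}{\mathbf{PA}}
\newcommand{\con}{\operatorname{Con}}
\newcommand{\rfn}{\operatorname{RFN}}
\newcommand{\ind}{\operatorname{Ind}}
\newcommand{\feps}{F_{\varepsilon_0}}
\newcommand{\isigma}{\mathbf{I\Sigma}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\dn}{\mathord{\downarrow}}

\begin{document}

\title{A Pigeonhole Argument for Slow Consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\con(\mathbf T)\res x$ for the statement that the theory $\mathbf T$ has no refutation with at most $x$ symbols. Freund and Pakhomov have shown that Peano arithmetic proves $\con(\pa+\con^*(\pa))\res n$ with polynomially many symbols, where $\con^*(\pa)$ expresses slow consistency. They have also shown this for slow $\Pi_2$-reflection. Their argument rests on an arithmetized ordinal analysis with infinite derivations. We prove both results, and the theorem of $\isigma_1$ that underlies them, in a more elementary way: the infinite derivations are replaced by Herbrand's theorem and a short pigeonhole argument.
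\end{abstract}

\maketitle

\noindent The finite consistency statement $\con(\mathbf T)\res x$ says that no contradiction can be derived in $\mathbf T$ with $x$ or fewer symbols. Pudl\'ak~\cite{pudlak86} discovered that many theories $\mathbf T$, Peano arithmetic among them, prove $\con(\mathbf T)\res n$ \emph{with polynomial proofs}, i.e.\ with a number of symbols that is bounded by a polynomial in~$n$. He conjectured that $\mathbf T$ has no such proofs of $\con(\mathbf T+\con(\mathbf T))\res n$ (see~\cite{pudlak17} for a survey and~\cite{monroe} for a recent discussion).

Freund and Pakhomov~\cite{FP} found a natural extension of Peano arithmetic for which polynomial proofs do exist. It is given by the slow consistency statement
\begin{equation*}
\con^*(\pa)\,\equiv\,\forall_y(\feps(y)\dn\rightarrow\con(\isigma_y))
\end{equation*}
of S.-D.~Friedman, Rathjen and Weiermann~\cite{FRW}, which is unprovable in $\pa$ and strictly weaker than $\con(\pa)$. The main theorem of~\cite{FP} asserts
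\begin{equation}\label{eq:main}
\pa\vdash\con(\pa+\con^*(\pa))\res n\qquad\text{with polynomial proofs}.
\end{equation}
It is obtained from polynomial proofs of $\feps(n)\dn$ and the result
\begin{equation}\label{eq:conditional}
\isigma_1\vdash\forall_x(\feps(x)\dn\rightarrow\con(\pa+\con^*(\pa))\res x).
\end{equation}
Both statements remain true when $\con^*(\pa)$ is strengthened to the slow reflection principle $\rfn^*_{\Pi_2}(\pa)$. The purpose of this note is to give a simpler proof of (\ref{eq:main}) and~(\ref{eq:conditional}), in this stronger form.

The difficult part is~(\ref{eq:conditional}). In~\cite{FP} slow reflection is first identified with the totality of a function $\feps^*$, by means of a uniform ordinal analysis of the fragments $\isigma_y$ (see~\cite{freund-uniform,freund-length}). A second ordinal analysis then treats $\pa+\feps^*\dn$. It extends the infinitary calculus of Buchholz and Wainer~\cite{BW}, is arithmetized through Buchholz'~\cite{buchholz} notations for infinite derivations, and depends on a number of inequalities in the fast-growing hierarchy.

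We use none of this. Instead we observe that slow reflection is provable in
\begin{equation*}
\mathbf T_x\,:=\,\isigma_x+\forall_{y,z}(\feps(y)=z\rightarrow y<\overline x),
\end{equation*}
simply because $\isigma_x$ proves reflection for the fragments below it. So it is enough to show that $\mathbf T_x$ has no short refutation. The additional axiom of $\mathbf T_x$ is false, but it is $\Pi_1$ and its counterexamples are very large. By Herbrand's theorem a refutation yields a contradictory set of closed instances of the Skolemized axioms. With the pigeonhole principle we find bounds at which the searches for Skolem witnesses can be cut off, in such a way that all terms in these instances stay below the bounds and below the counterexamples. Then all instances are true, which is absurd.

Several ingredients have a history. Slow consistency was secured by keeping $\feps$ partial in the constructions of non-standard models in~\cite{FRW,freund-slow,henk-pakhomov}. Freund~\cite{freund-length} has shown that $\isigma_n$ has no short proofs of $\feps(n)\dn$, and our Proposition~\ref{prop:no-short} is a formalized variant of this result, with a direct proof. The pigeonhole argument (Lemma~\ref{lem:thinning}) is not new either. It is a form of the approximation lemma for $\alpha$-large sets, which comes from the line of work of Paris~\cite{paris}, Ketonen and Solovay~\cite{KS}, Ratajczyk~\cite{ratajczyk}, Sommer~\cite{sommer}, and Avigad and Sommer~\cite{AS}. Interpreting least number operators rank by rank goes back to the $\varepsilon$-substitution method~\cite{ackermann}. Our contribution is to combine these ideas into a short finitary proof of~(\ref{eq:conditional}). For the step from (\ref{eq:conditional}) to (\ref{eq:main}) we keep the strategy of~\cite{FP}, a polynomial version of Gentzen's~\cite{gentzen} jump construction, and only simplify the jump formula. No result of~\cite{FP} is assumed.

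\section{Preliminaries}\label{sect:preliminaries}

Proofs are sequences of formulas in a Hilbert calculus, written over a finite alphabet, and their length is the number of symbols. A refutation is a proof of $0=1$. Like~\cite{FP} we count $\leftrightarrow$ among the primitive connectives. This only matters in Section~\ref{sect:polynomial}, and \cite[Section~3.2]{pudlak98} explains how to do without it.

The language of arithmetic has the symbols $0,1,+,\cdot,\leq$. The theory $\isigma_x$ consists of induction for $\Sigma_x$-formulas and the usual algebraic axioms $\pa^-$, which we write as finitely many $\Pi_1$-sentences. Blocks of quantifiers are contracted, so that a $\Sigma_x$-formula has at most $x$ unbounded quantifiers in front of a $\Delta_0$-matrix.

Ordinals below $\varepsilon_0$ are represented by their Cantor normal forms. We put $\omega_0=1$ and $\omega_{k+1}=\omega^{\omega_k}$. The fundamental sequences of limit ordinals in normal form are
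\begin{equation*}
\{\beta+\omega^{\gamma+1}\}(c)=\beta+\omega^\gamma\cdot(c+1),\qquad\{\beta+\omega^\lambda\}(c)=\beta+\omega^{\{\lambda\}(c)},
\end{equation*}
where $\lambda$ always stands for a limit. The fast-growing hierarchy is given by
\begin{equation}\label{eq:F}
F_0(c)=c+1,\qquad F_{\alpha+1}(c)\simeq F_\alpha^{c+1}(c),\qquad F_\lambda(c)\simeq F_{\{\lambda\}(c)}(c)
\end{equation}
and $\feps(c)\simeq F_{\omega_{c+1}}(c)$. Here $\simeq$ means that if one side is defined then so is the other, with the same value. We use the same arithmetization as~\cite{FP}, due to Sommer \cite[Section~5]{sommer} (see \cite[Section~2]{freund-length} for $\feps$). The graphs of the functions are $\Delta_0$, and $\isigma_1$ proves the equations above, as well as $F_\alpha(c)>c$ whenever the value is defined. We write $F_\alpha(c)\dn$ if this value is defined and $F_\alpha\dn$ if $F_\alpha$ is total.

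Let $\rfn_{\Pi_k}(\isigma_y)$ say that all $\Pi_k$-sentences provable in $\isigma_y$ are true. Slow reflection is the sentence
\begin{equation*}
\rfn^*_{\Pi_k}(\pa)\,\equiv\,\forall_y(\feps(y)\dn\rightarrow\rfn_{\Pi_k}(\isigma_y)).
\end{equation*}
Applied to $0=1$ it yields $\con^*(\pa)$, provably in $\isigma_1$.

We need three textbook facts, none of which involves infinite ordinals. The first combines Parsons' theorem (see~\cite[Chapter~IV]{HP}) with the usual majorization of the primitive recursive functions.

\begin{fact}\label{fact:parsons}
If $\isigma_1$ proves $\forall_x\exists_y\theta(x,y)$ for a $\Sigma_1$-formula $\theta$, then it proves $\forall_x\theta(x,g(x))$ for some primitive recursive $g$. For each primitive recursive $h$ there is an $n\in\mathbb N$ with $\isigma_1\vdash\forall_{c\geq1}\,h(c)\leq F_n(c)$.
\end{fact}

The second is Herbrand's theorem (see~\cite[Section~2.5]{buss}). The tag ($\isigma_1$) indicates that a statement is provable in this theory.

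\begin{fact}[$\isigma_1$]\label{fact:herbrand}
If a theory with open axioms is inconsistent, then some finite set of closed instances of its axioms and of the equality axioms is propositionally unsatisfiable.
\end{fact}

The third goes back to Leivant~\cite{leivant} and Ono~\cite{ono} (see also \cite[Theorem~I.4.33 and Corollary~I.4.34]{HP}).

\begin{fact}[$\isigma_1$]\label{fact:reflection}
For all $x\geq2$ we have $\isigma_x\vdash\forall_{y<\overline x}\,\rfn_{\Pi_2}(\isigma_y)$.
\end{fact}

Let us recall the standard argument, to see that it is uniform in $x$. Working in $\isigma_x$, it suffices to show that every $\Sigma_{x-1}$-sentence provable in $\isigma_{x-1}$ is true. Write its proof in sequent calculus, with induction as a rule, and eliminate the free cuts \cite[Section~2.4.6]{buss}. All remaining formulas are $\Sigma_{x-1}$ or $\Pi_{x-1}$. Hence ``the first $k$ sequents hold under all assignments'' is a $\Pi_x$-statement, which follows by induction on~$k$. This $\isigma_x$-proof depends on $x$ only through the partial satisfaction predicates and the proofs of their Tarski conditions \cite[Theorem~I.1.75]{HP}. These are built by primitive recursion on $x$, so the construction is available in $\isigma_1$.

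\section{A Combinatorial Approach to Slow Consistency}\label{sect:combinatorial}

The goal of this section is statement~(\ref{eq:conditional}). In order to apply Herbrand's theorem we first give open axioms for the theory $\mathbf T_x$ from the introduction. Close the language under the following rule: for each open formula $\varphi(y,\vec z)$ there is a function symbol~$\mu_\varphi$, with the axiom
\begin{equation}\label{eq:mu}
\varphi(y,\vec z)\rightarrow\mu_\varphi(\vec z)\leq y\land\varphi(\mu_\varphi(\vec z),\vec z).
\end{equation}
Call $\mu_\varphi$ \emph{bounded} if $\varphi$ has the form $y\leq z_1\land\psi$, and \emph{unbounded} otherwise. The symbols of arithmetic have \emph{rank} $0$, and the rank of a formula is the largest rank of a symbol in it. If $\varphi$ has rank $i$, then $\mu_\varphi$ has rank $i$ in the bounded case and rank $i+1$ in the unbounded case.

By (\ref{eq:mu}) the formula $\exists_y\varphi(y,\vec z)$ is equivalent to $\varphi(\mu_\varphi(\vec z),\vec z)$. We can thus remove quantifiers from the inside out. For a bounded quantifier we use a bounded symbol and substitute the bound for $z_1$. This translates $\Delta_0$-formulas into open formulas of rank~$0$, and $\Sigma_x$-formulas into open formulas of rank $\leq x$. Let $\mathbf U_x$ be the open theory, in the language of all symbols of rank $\leq x$, that consists of
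\begin{itemize}
\item the axioms (\ref{eq:mu}) for these symbols,
\item the translations of the $\Delta_0$-matrices of the axioms of $\pa^-$,
\item the translation of $\feps(y)=z\rightarrow y<\overline x$.
\end{itemize}

\begin{lemma}[$\isigma_1$]\label{lem:open}
Every axiom of $\mathbf T_x$ is provable in $\mathbf U_x$.
\end{lemma}
\begin{proof}
Only induction needs an argument. If $\psi$ is open and of rank $\leq x$, then the bounded symbol for $y\leq z_1\land\neg\psi$ has rank $\leq x$ as well. By~(\ref{eq:mu}) it maps any counterexample $z_1$ to $\psi$ to the least one. Over $\pa^-$ this gives induction for $\psi$, and hence for all $\Sigma_x$-formulas.
\end{proof}

Next we relativize the fast-growing hierarchy to a finite set $X\subseteq\mathbb N$. For $c\in X$ let $c^+$ be the next element of $X$, if there is one. A \emph{run in $X$} is a sequence of pairs, each consisting of an ordinal and an element of $X$, that proceeds by the steps
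\begin{equation*}
(\beta+1,c)\mapsto(\beta,c^+),\qquad(\lambda,c)\mapsto(\{\lambda\}(c),c).
\end{equation*}
This is how one computes the Hardy hierarchy. We write $F^X_\alpha(c)=b$ if a run in $X$ leads from $(\omega^\alpha,c)$ to $(0,b)$. In that case we have $b>c$. Furthermore,
\begin{equation}\label{eq:FX}
F^X_0(c)\simeq c^+,\qquad F^X_{\alpha+1}(c)\simeq(F^X_\alpha)^{c+1}(c),\qquad F^X_\lambda(c)\simeq F^X_{\{\lambda\}(c)}(c).
\end{equation}
The outer equations are immediate. For the middle one, note that $(\omega^{\alpha+1},c)$ is followed by $(\omega^\alpha\cdot(c+1),c)$. As each step only affects the last summand of the normal form, the rest of the run splits into $c+1$ consecutive runs from $\omega^\alpha$ to $0$. We also put $F^{\mathbb N}_\alpha:=F_\alpha$, so that (\ref{eq:FX}) holds for $X=\mathbb N$ by~(\ref{eq:F}).

The following lemma trades one exponentiation in the index for control over an arbitrary function.

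\begin{lemma}[$\isigma_1$]\label{lem:thinning}
Let $X$ be finite or equal to $\mathbb N$. Assume $F^X_{\omega^\alpha}(a)=b$ with $a\geq1$, and let $f:\{0,\dots,b\}\to\mathbb N$ be any function. Then there is a set $Y\subseteq X\cap[a,b)$ with $F^Y_\alpha(a)\dn$, such that all elements $c<c'$ of $Y$ satisfy
\begin{equation}\label{eq:gap}
f(e)\leq c'\quad\text{or}\quad f(e)>\max Y\qquad\text{whenever $0<e<c$}.
\end{equation}
\end{lemma}
\begin{proof}
Starting with $(\omega^\alpha,a)$ we construct a sequence of pairs $(\beta,c)$ with $F^X_\beta(c)\dn$. For $\beta=0$ we stop. If $\beta$ is a limit we pass to $(\{\beta\}(c),c)$. For $\beta=\gamma+1$ consider the iterates $c_j=(F^X_\gamma)^j(c)$, which satisfy
\begin{equation*}
c<c_1<\dots<c_{c+1}=F^X_\beta(c).
\end{equation*}
One of the $c$ disjoint intervals $(c_j,c_{j+1}]$ with $1\leq j\leq c$ contains none of the $c-1$ numbers $f(1),\dots,f(c-1)$. Take the first such interval and pass to $(\gamma,c_j)$. Note that $F^X_\gamma(c_j)=c_{j+1}$.

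Along the sequence the value $F^X_\beta(c)$ never increases, so $c$ remains below $b$. Since $c$ grows in each successor step, there are fewer than $b$ of these. A limit step keeps $c$ fixed and lowers the natural number that results from the hereditary normal form of $\beta$ when $\omega$ is replaced by $c+2$. Hence $\isigma_1$ proves that the construction stops.

Let $Y$ be the set of second components. Our sequence is then a run in $Y$ from $(\omega^\alpha,a)$ to $(0,\max Y)$, which shows $F^Y_\alpha(a)\dn$. Given $c<c'$ in $Y$, let $(c_j,c_{j+1}]$ be the interval that was chosen on leaving $c$. We have $c_j\leq c'$, and all later second components lie below $F^X_\gamma(c_j)=c_{j+1}$. So $(c',\max Y]$ is contained in this interval, and (\ref{eq:gap}) follows.
\end{proof}

One application of the lemma for each rank gives the central result:

\begin{proposition}\label{prop:no-short}
Let $g$ be primitive recursive. Then some $n\in\mathbb N$ satisfies
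\begin{equation*}
\isigma_1\vdash\forall_{x>n}(\feps(x)\dn\rightarrow\con(\mathbf T_x)\res g(x)).
\end{equation*}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:open} and Fact~\ref{fact:herbrand}, a refutation of $\mathbf T_x$ yields a propositionally unsatisfiable finite set $E$ of closed instances of axioms of $\mathbf U_x$ and of equality axioms. By Fact~\ref{fact:parsons} it does so primitive recursively. Fix a coding $\langle\cdots\rangle$ of sequences by positive numbers. We can pick a monotone primitive recursive function $h$ for which $\isigma_1$ proves the following:
\begin{enumerate}
\item[(i)] If $\mathbf T_x$ has a refutation of length $\leq g(x)$, then there is a set $E$ as above in which all symbols have code $\leq h(x)$ and all terms have depth $\leq h(x)/2$. Here constants have depth~$1$.
\item[(ii)] We have $(c+1)^2\leq h(c)$. If the code of $\mu_\varphi$ and the arguments $\vec m$ are at most~$c$, then $\langle\mu_\varphi,\vec m\rangle<h(c)$.
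\end{enumerate}
Let $n$ be the number that Fact~\ref{fact:parsons} provides for $h$. From now on we argue in $\isigma_1$. If $k\geq n$ and $c\geq1$ are natural numbers with $F^Y_k(c)\dn$, then we have
\begin{equation}\label{eq:growth}
F^Y_k(c)\geq F^Y_n(c)\geq F_n(c)\geq h(c).
\end{equation}
The first inequality holds because (\ref{eq:FX}) gives $F^Y_{l+1}(c)\geq F^Y_l(c)$. The second follows from $c^+\geq c+1$ and the monotonicity of $F_0,\dots,F_n$, by external induction.

Now assume that we have $x>n$ and $\feps(x)\dn$, and that a set $E$ as in (i) is given. We will interpret the symbols so that all of $E$ becomes true. Among the numbers $a\geq x$ with $\feps(a)\dn$, fix one for which
\begin{equation*}
B:=\feps(a)=F^{\mathbb N}_{\omega_{a+1}}(a)
\end{equation*}
is as small as possible.

\emph{The interpretation.} Symbols of rank $0$ receive their standard meaning. In particular $\mu_\varphi(\vec m)$ is the least $y$ with $\varphi(y,\vec m)$, or $0$ if there is none; in rank $0$ this is a bounded search. By recursion on $i=1,\dots,a$ we interpret the symbols of rank $i$ and construct sets
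\begin{equation*}
\mathbb N=X_0\supseteq X_1\supseteq\dots\supseteq X_a\qquad\text{with}\qquad F^{X_i}_{\omega_{a+1-i}}(a)\dn.
\end{equation*}
If $\mu_\varphi$ is unbounded and of rank $i$, then $\varphi$ has rank $i-1$, so that its meaning is known at stage~$i$. For such symbols let $f(\langle\mu_\varphi,\vec m\rangle)$ be the least $y<B$ with $\varphi(y,\vec m)$. If there is no such $y$, and on all other arguments, $f$ has the value $0$. Apply Lemma~\ref{lem:thinning} to $X_{i-1}$ and $f$, with $\alpha=\omega_{a+1-i}$, and call the resulting set $X_i$. Note that $X_i\subseteq X_1\subseteq[a,B)$. For all symbols of rank $i$, bounded or not, we now put
\begin{equation*}
\mu_\varphi(\vec m):=\text{the least $y\leq\max X_i$ with $\varphi(y,\vec m)$, or $0$ if there is none},
\end{equation*}
where the symbols in $\varphi$ are treated before $\mu_\varphi$. In the unbounded case this value is $f(\langle\mu_\varphi,\vec m\rangle)$ if the latter is at most $\max X_i$, and $0$ otherwise. By (\ref{eq:gap}) and $X_a\subseteq X_i$, every unbounded symbol of rank $\leq a$ will thus satisfy
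\begin{equation}\label{eq:closure}
\mu_\varphi(\vec m)\leq c'\qquad\text{if $\langle\mu_\varphi,\vec m\rangle<c<c'$ with $c,c'\in X_a$}.
\end{equation}
As all searches are bounded, an open formula of rank $\leq i$ unfolds into a $\Delta_0$-formula with parameters $\max X_1,\dots,\max X_i$. So truth under the interpretation is primitive recursive in these parameters, and $\Sigma_1$-induction suffices for the construction.

\emph{The values of terms.} For $Y=X_a$ we know that $F^Y_\omega(a)=(F^Y_a)^{a+1}(a)$ is defined. Hence so are $d:=F^Y_a(a)$ and $F^Y_a(d)=(F^Y_{a-1})^{d+1}(d)$. This provides elements
\begin{equation*}
d_0<d_1<\dots<d_d\qquad\text{with}\qquad d_j:=(F^Y_{a-1})^j(d)
\end{equation*}
of $Y$. In view of $a\geq x>n$ we get $d\geq h(x)$ and $d_{j+1}\geq h(d_j)$ from~(\ref{eq:growth}).

Suppose that a function symbol from $E$ is applied to arguments $\vec m\leq d_{2j}$, where $2j+2\leq d$. We claim that the value is at most $d_{2j+2}$. For $0,1,+,\cdot$ and for bounded symbols it is at most $h(d_{2j})\leq d_{2j+1}$. An unbounded symbol $\mu_\varphi$ from $E$ has code at most $h(x)\leq d_{2j}$. So (ii) yields $\langle\mu_\varphi,\vec m\rangle<d_{2j+1}$, and the claim follows from~(\ref{eq:closure}). Inductively, a term of depth $j$ in $E$ has value at most $d_{2j}$, where $2j\leq d$ is ensured by~(i). Therefore every term in $E$ has a value of at most
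\begin{equation*}
\max X_a\leq\dots\leq\max X_1<B.
\end{equation*}

\emph{The truth of $E$.} Consider an instance of (\ref{eq:mu}) in $E$ whose premise is true. We have just seen that the value substituted for $y$ lies in the range that $\mu_\varphi$ searches. So the search returns the least witness, and the conclusion is true. The equality axioms hold under any interpretation. The remaining axioms have rank $0$ and retain their standard meaning. This settles the instances of $\pa^-$. Finally, an instance of $\feps(y)=z\rightarrow y<\overline x$ in $E$ is true by the minimality of $B$, since the value substituted for $z$ is below $B$. Thus $E$ is satisfiable, contrary to its choice.
\end{proof}

It remains to return from $\mathbf T_x$ to slow reflection.

\begin{theorem}\label{thm:conditional}
Let $\sigma$ be $\con^*(\pa)$ or $\rfn^*_{\Pi_2}(\pa)$. Then
\begin{equation*}
\isigma_1\vdash\forall_x(\feps(x)\dn\rightarrow\con(\pa+\sigma)\res x).
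\end{equation*}
\end{theorem}
\begin{proof}
Arguing in $\isigma_1$, consider a refutation of $\pa+\sigma$ of length at most $x$, where $x\geq2$. Its induction formulas have at most $x/2$ quantifiers, so they are logically equivalent to $\Sigma_x$-formulas. Hence $\mathbf T_x$ proves the induction axioms that occur. It also proves $\sigma$: in $\mathbf T_x$ the assumption $\feps(y)\dn$ implies $y<\overline x$, and then Fact~\ref{fact:reflection} gives $\rfn_{\Pi_2}(\isigma_y)$. So $\mathbf T_x$ has a refutation.

There are only exponentially many proofs of length $\leq x$. Thus Fact~\ref{fact:parsons} provides a primitive recursive $g$ with
\begin{equation*}
\isigma_1\vdash\forall_{x\geq2}(\con(\mathbf T_x)\res g(x)\rightarrow\con(\pa+\sigma)\res x).
\end{equation*}
By Proposition~\ref{prop:no-short} the claim follows for all $x$ above some standard number. For each of the finitely many other values, $\con(\pa+\sigma)\res x$ is true because $\pa+\sigma$ is sound, and it is provable by $\Sigma_1$-completeness.
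\end{proof}

\section{Polynomial Proofs of Finite Consistency}\label{sect:polynomial}

We now discharge the premise of Theorem~\ref{thm:conditional}, following the plan of \cite[Section~3]{FP}. Let $\pa[R]$ be Peano arithmetic with a new unary predicate $R$, which may occur in induction formulas. Greek variables range over ordinal notations, ordered by~$\prec$. Put
\begin{align*}
\ind[R]&\equiv\forall_\alpha(R(\alpha)\leftrightarrow\forall_{\beta\prec\alpha}R(\beta)),\\
J[R](\gamma)&\equiv\forall_\beta\exists_v\forall_\delta(\beta\preceq\delta\prec\beta+\omega^\gamma\rightarrow(R(\delta)\leftrightarrow v=0)).
\end{align*}
The second formula says that $R$ is constant on every interval $[\beta,\beta+\omega^\gamma)$. It is a variant of Gentzen's jump in which $R$ occurs only once, so that it can be iterated without exponential growth (cf.~\cite[Chapter~7]{FR}).

\begin{lemma}\label{lem:jump}
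The theory $\pa[R]$ proves
\begin{equation*}
\ind[R]\rightarrow\ind[J[R]]\land\forall_\gamma(J[R](\gamma)\rightarrow R(\omega^\gamma)).
\end{equation*}
\end{lemma}
\begin{proof}
Assume $\ind[R]$. Then $R$ contains $0$ and is closed downwards and under successors. If $R(\beta)$ fails, then $R$ fails on all of $[\beta,\beta+\omega^\gamma)$. If $R(\beta)$ holds, then $R$ is constant on this interval precisely if we have $R(\beta+\omega^\gamma)$. This shows
\begin{equation*}
J[R](\gamma)\leftrightarrow\forall_\beta(R(\beta)\rightarrow R(\beta+\omega^\gamma)).
\end{equation*}
With $\beta=0$ we see that $J[R](\gamma)$ implies $R(\omega^\gamma)$.

By its definition $J[R]$ is closed downwards. To complete the proof of $\ind[J[R]]$, assume $\forall_{\gamma'\prec\gamma}J[R](\gamma')$ and $R(\beta)$. We need $R(\beta+\omega^\gamma)$. For $\gamma=0$ this is closure under successors. Otherwise each $\delta\prec\beta+\omega^\gamma$ lies below $\beta+\omega^{\gamma'}\cdot k$ for some $\gamma'\prec\gamma$ and some number $k$. Induction on $k$ gives $R(\beta+\omega^{\gamma'}\cdot k)$, and hence $R(\delta)$. Now $\ind[R]$ yields $R(\beta+\omega^\gamma)$.
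\end{proof}

\begin{proposition}\label{prop:feps}
We have $\pa\vdash\feps(n)\dn$ with polynomial proofs.
\end{proposition}
\begin{proof}
Put $R_0(\alpha)\equiv\forall_{\beta\preceq\alpha}F_\beta\dn$ and $R_{k+1}\equiv J[R_k]$, renaming bound variables where needed. Since $J[R]$ has a single occurrence of $R$, the length of $R_k$ is polynomial in~$k$. Peano arithmetic shows that $\forall_{\beta\prec\alpha}F_\beta\dn$ implies $F_\alpha\dn$, by (\ref{eq:F}) and, in the successor case, an induction on the number of iterations. Hence it proves $\ind[R_0]$.

Substitute $R_k$ for $R$ in the fixed proof from Lemma~\ref{lem:jump}. This gives proofs of
\begin{equation*}
\ind[R_k]\rightarrow\ind[R_{k+1}]\land\forall_\gamma(R_{k+1}(\gamma)\rightarrow R_k(\omega^\gamma))
\end{equation*}
in $\pa$, of length polynomial in $k$. Using them for $k=0,\dots,n$ we obtain $\ind[R_{n+1}]$, which implies $R_{n+1}(1)$. Going back from $k=n$ to $k=0$ we successively derive
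\begin{equation*}
R_{n+1}(\omega_0),\quad R_n(\omega_1),\quad\dots,\quad R_0(\omega_{n+1}).
\end{equation*}
Here $\omega_j$ is the definable function $y\mapsto\omega_y$ applied to the numeral of $j$, so that the equations $\omega_{j+1}=\omega^{\omega_j}$ have polynomial proofs. The last formula implies $F_{\omega_{n+1}}(n)\dn$, that is, $\feps(n)\dn$. In total we have combined $O(n)$ proofs, with a common polynomial bound on their lengths.
\end{proof}

We arrive at the theorem of Freund and Pakhomov:

\begin{theorem}\label{thm:main}
Let $\sigma$ be $\con^*(\pa)$ or $\rfn^*_{\Pi_2}(\pa)$. There is a polynomial $p$ such that, for every $n$, the sentence $\con(\pa+\sigma)\res n$ has a proof in $\pa$ with at most $p(n)$ symbols.
\end{theorem}
\begin{proof}
Take the fixed proof from Theorem~\ref{thm:conditional}, substitute the numeral of $n$ for $x$ in its conclusion, and remove the premise $\feps(n)\dn$ by Proposition~\ref{prop:feps}.
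\end{proof}

\begin{remark}
The restriction to $\Pi_2$-reflection plays no role in our proof. The argument for Fact~\ref{fact:reflection} gives $\Pi_k$-reflection for all $k\leq x$, so that $\mathbf T_x$ proves $\rfn^*_{\Pi_k}(\pa)$ for these $k$. No larger $k$ can occur in an axiom $\rfn^*_{\Pi_k}(\pa)$ of length $\leq x$, since the truth definition for $\Pi_k$-sentences has at least $k$ quantifiers. Theorems~\ref{thm:conditional} and~\ref{thm:main} therefore remain valid when $\sigma$ is replaced by the entire schema $\{\rfn^*_{\Pi_k}(\pa)\,|\,k\geq1\}$.
\end{remark}

\end{document}
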